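\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\def\vph{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{In Locally Planar Graphs \\ All 5-colorings are Kempe Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two proper $k$-colorings of a graph are $k$-equivalent if a sequence of Kempe
swaps turns one into the other. Cranston and Mahmoud proved that all
5-colorings of a 6-regular toroidal graph of edge-width at least 7 are
5-equivalent. They conjectured that large edge-width suffices for every graph
on every surface. We prove their conjecture. On a surface of Euler genus $g$,
edge-width $A\log(g+2)$ is enough, where $A$ is an absolute constant, and this
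order of growth is best possible. Consequently, the zero-temperature
Wang--Swendsen--Koteck\'y algorithm with at least five colors is ergodic on all
such graphs. We also give a toroidal graph with two inequivalent 5-colorings,
which refutes another conjecture of the same authors.
\end{abstract}

\section{Introduction}
All colorings in this paper are proper. An \emph{$ab$-chain} of a coloring is a
component of the subgraph induced by colors $a$ and $b$, and a \emph{Kempe swap}
exchanges $a$ and $b$ on one such chain. Two colorings with colors
$1,\ldots,k$ are \emph{$k$-equivalent} if they are joined by a sequence of Kempe
swaps that use only these colors. Kempe swaps are the moves of the
Wang--Swendsen--Koteck\'y algorithm for the antiferromagnetic Potts model at
temperature zero. So that algorithm is ergodic on a graph exactly when all its
$k$-colorings are $k$-equivalent.

Meyniel~\cite{meyniel} proved that all 5-colorings of a planar graph are
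5-equivalent. On other surfaces, work has centered on the triangular lattice on
the torus. There four colors do not always suffice, by Mohar and
Salas~\cite{MS}, and six colors do, by Bonamy, Bousquet, Feghali, and
Johnson~\cite{BBFJ}. The \emph{edge-width} of an embedded graph is the least
length of a non-contractible cycle (infinite if there is none). Cranston and
Mahmoud~\cite{CM} proved that all 5-colorings of a 6-regular toroidal graph of
edge-width at least 7 are 5-equivalent. Salas and Sokal~\cite{SS} later treated
toroidal quadrangulations of girth at least 4, and certain Eulerian
triangulations built from them.

Cranston and Mahmoud conjectured~\cite[Conjecture 4]{CM} that on each surface,
sufficiently large edge-width forces all 5-colorings to be 5-equivalent, with no
assumption on degrees or faces. To our knowledge this was open for every
surface but the sphere. We prove it, for orientable and non-orientable surfaces
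alike.

\begin{mainthm}
There is a constant $A$ with the following property. If a graph $G$ embeds in a
surface of Euler genus $g$ with edge-width at least $A\log(g+2)$, then all
5-colorings of $G$ are 5-equivalent.
\end{mainthm}

\begin{maincor}
For a suitable $A$, the same hypothesis implies that all $k$-colorings of $G$
are $k$-equivalent, for every $k\ge5$.
\end{maincor}

Our constant $A$ is very large. So for 6-regular toroidal graphs in particular,
the threshold 7 of~\cite{CM} remains the better one. The number of colors cannot
be lowered to four, by~\cite{MS}. The next theorem shows that the dependence on
$g$ is optimal. It also shows that some hypothesis is needed already on the
torus, contrary to~\cite[Conjecture 3]{CM}.

\begin{thm}\label{sharp-thm}
(a) There is $c>0$ such that every surface of sufficiently large Euler genus $g$
carries a graph of edge-width at least $c\log g$ with two 5-colorings that are
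not 5-equivalent.
(b) Some toroidal graph has two 5-colorings that are not 5-equivalent.
\end{thm}

Our proof draws on several earlier ideas. Identifying vertices of a common color
to make a graph degenerate is the template method of~\cite{CM}, which rests on a
lemma of Las Vergnas and Meyniel~\cite{LvM}. Identifying two neighbors of a
5-vertex is the classical step behind Meyniel's theorem, and we also use Kempe's
argument that complementary chains cannot cross. Our potential is a variant of
the deficiency that Postle and Thomas~\cite{PT2} used to bound critical graphs in
a disk. They also showed, for the existence of colorings, that such linear bounds
lead to logarithmic edge-width~\cite{PT}. Finally, Inoue et al.~\cite{IKMMTT}
apply Kempe swaps to many reducible configurations at once, in order to 4-color
planar graphs quickly.

Section~\ref{outline-sec} reduces the Main Theorem to a single lemma, which we
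prove in Sections~\ref{fold-sec}--\ref{many-sec}. Theorem~\ref{sharp-thm} is
proved in Section~\ref{ext-sec}.

\section{Proof Outline and Preliminaries}\label{outline-sec}
From now on, ``coloring'' and ``equivalent'' refer to five colors. We look for
many small pieces of $G$ such that every coloring is equivalent to one that makes
some of these pieces degenerate. We call such pieces reducible. Kempe's planar
argument can fail on a surface, but for fixed colors it fails at no more than $g$
vertices of a given coloring. So when the pieces far outnumber $g$, we can argue
at most of them as in the plane (Section~\ref{fold-sec}). We use this to bound
the size of a planar piece with no reducible part (Section~\ref{core-sec}). Then
we cut $G$ into planar pieces, many of which violate the bound
(Section~\ref{many-sec}).

\subsection{Peelings}
A \emph{peeling} of $X\subseteq V(G)$ is a partition $(A_1,\ldots,A_m)$ of $X$
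into independent sets with the following property. When each $A_i$ is identified
to a vertex $a_i$, each $a_i$ has at most four neighbors outside
$\{a_1,\ldots,a_i\}$. A coloring \emph{contains} the peeling if it is constant on
each $A_i$. The next lemma is essentially from~\cite{LvM,CM}.

\begin{lem}\label{lift-lem}
Suppose that $\vph$ contains a peeling $P$ of $X$, and that $\psi$ is a coloring
of $G-X$ equivalent to the restriction of $\vph$. Then $\psi$ has an extension
to $G$ that contains $P$, and every such extension is equivalent to $\vph$.
\end{lem}
\begin{proof}
A swap in the identified graph is a sequence of swaps in $G$. So by induction on
$m$, we may assume that $X$ is one vertex $v$, with at most four neighbors.
Every coloring of $G-v$ extends to $v$, and two extensions differ by one swap.
An $ab$-swap in $G-v$ is the restriction of a swap in $G$, unless $v$ has one of
the colors $a,b$ and two of its neighbors have the other. In that case some
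color is missing from $N[v]$, and we first give it to $v$.
\end{proof}

\subsection{Reducible Configurations}
A \emph{configuration} is a loopless multigraph $\hat F$ drawn in the sphere,
with a \emph{root} vertex $\infty$, such that $F=\hat F-\infty$ is simple. We
refer to it as $F$, and we write $|F|=|V(F)|$. The edges at $\infty$ are
\emph{legs}, and the degree $d(v)$ counts legs. For $X\subseteq V(F)$, the
configuration $F[X]$ is obtained by deleting the other vertices of $F$. When we
speak of colorings, chains, or peelings of $F$, each leg has its own end vertex
in place of $\infty$. These ends are colored too. A peeling of $F$ is a peeling
of $V(F)$.

Let $G$ be a loopless multigraph drawn in a surface. A \emph{copy} of $F$ in $G$
is an induced subgraph with an isomorphism to $F$ that extends to a homeomorphism
between small neighborhoods of the two drawings, matching the edges that leave
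the subgraph with the legs. For example, a connected induced subgraph $Y$ of a
plane graph is a copy of a configuration whenever all edges leaving $Y$ lie in
one face of $Y$; we put the root in that face. In this situation we also write
$Y$ for the configuration. Its vertices keep their degrees, whereas in $F[X]$
degrees may drop. Copies are \emph{separated} if they are pairwise disjoint and
no edge joins two of them. At each copy of $F$, a coloring of $G$
\emph{displays} a coloring of $F$.

A \emph{scene} for $F$ is a sequence $(G_i,\vph_i,\mathcal X_i)_{i\ge1}$. Here
$G_i$ is a loopless multigraph drawn in a surface of Euler genus $g_i$, $\vph_i$
is a coloring of $G_i$, and $\mathcal X_i$ is a set of separated copies of $F$ in
$G_i$ such that $|\mathcal X_i|/(g_i+1)$ is unbounded. For a coloring $\kappa$
of $F$, let $m_i(\kappa)$ be the largest number of members of $\mathcal X_i$ at
which a single coloring equivalent to $\vph_i$ displays $\kappa$. We call
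$\kappa$ \emph{frequent} if $m_i(\kappa)/(g_i+1)$ is unbounded. By Pigeonhole,
every scene has a frequent coloring.

A configuration $F$ is \emph{reducible} if, in every scene for $F$, some frequent
coloring contains a peeling of $F$. The empty configuration is reducible, and so
is a single vertex of degree at most 4. A \emph{core} is a nonempty connected
configuration $F$ such that $\hat F$ has no copy, avoiding $\infty$, of a nonempty
reducible configuration. So a core is not reducible, and all its degrees are at
least 5. Further, every nonempty connected configuration with a copy in a core is
a core.

\begin{lem}\label{core-lem}
If $F$ is not reducible, then $F[X]$ is a core for some $X\subseteq V(F)$.
\end{lem}
\begin{proof}
We may assume that $F[X]$ is reducible for each $X\subsetneq V(F)$. Suppose that
$F$ has a copy $Y$ of a nonempty reducible configuration, and consider any scene
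for $F$. It is also a scene for $Y$. So, after replacing the $\vph_i$ by
equivalent colorings and shrinking the $\mathcal X_i$, we get a scene in which
$\vph_i$ contains a fixed peeling of $Y$ at every member of $\mathcal X_i$.
Deleting these copies of $Y$ gives a scene for $F-Y$. In that scene, some
frequent coloring contains a peeling of $F-Y$. By Lemma~\ref{lift-lem} and
Pigeonhole, some frequent coloring of $F$ in the original scene contains both
peelings. The first followed by the second is a peeling of $F$. So $F$ is
reducible, a contradiction. Hence no such $Y$ exists. In particular $F$ is
connected, since otherwise a component would serve as $Y$.
\end{proof}

\subsection{Proof of the Main Theorem}
The following lemma is proved in Section~\ref{many-sec}.

\begin{lem}\label{main-lem}
There is a finite set $\mathcal R$ of nonempty reducible configurations such that
for every $M$ there is an $A$ with the following property. Every simple graph
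that is cellularly embedded in a surface of Euler genus $g\ge1$, with edge-width
at least $A\log(g+2)$, has $M(g+1)$ separated copies of members of $\mathcal R$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
For each $F\in\mathcal R$ there is a number $M_F$ as follows. Given $M_F(g+1)$
separated copies of $F$ in a graph on a surface of Euler genus $g$, every
coloring is equivalent to one that contains peelings of two of the copies.
(Otherwise the counterexamples form a scene showing that $F$ is not reducible.)
Take $A$ from Lemma~\ref{main-lem}, with $M=\sum_F M_F$.

Suppose the theorem fails for $G$. Passing to an induced subgraph, we assume that
$G$ has inequivalent colorings $\vph$ and $\psi$, but no proper induced subgraph
of $G$ has inequivalent colorings. So $G$ is connected. Replacing the faces by
disks makes the embedding cellular, without raising the genus or lowering the
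edge-width. By Meyniel's theorem, the resulting genus is positive. By
Lemma~\ref{main-lem}, some $F\in\mathcal R$ has $M_F(g+1)$ separated copies in
$G$. So we may assume that $\vph$ contains a peeling of one copy $X$, and that
$\psi$ contains a peeling $P'$ of a different copy $X'$.

All colorings of $G-X$ are equivalent. By Lemma~\ref{lift-lem}, $\vph$ is
equivalent to a coloring $\vph'$ that agrees with $\psi$ outside $X$. Now $\vph'$
and $\psi$ both contain $P'$, and all colorings of $G-X'$ are equivalent. So
$\vph'$ is equivalent to $\psi$ by Lemma~\ref{lift-lem}, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Corollary]
Postle and Thomas~\cite{PT} proved that if $A$ is large enough, then the
hypothesis gives a 5-coloring $\vph_0$ of $G$. We use induction on $k$. Given a
$k$-coloring with $k\ge6$, let $I$ be the class of color $k$. By induction, swaps
that avoid color $k$ make the coloring agree with $\vph_0$ on $G-I$. Now recolor
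the vertices of $I$ one at a time.
\end{proof}

\section{Folds}\label{fold-sec}
Let $F$ be a connected configuration. The face of the plane graph $F$ that
contains $\infty$ is its \emph{outer face}. Each other face is a \emph{triangle}
if it has length 3, and a \emph{hole} if it is longer. A vertex is \emph{inner}
if all faces at it are triangles. A \emph{fan} at $v$ is a sequence
$u_1,\ldots,u_j$ of consecutive neighbors of $v$ such that each face
$vu_iu_{i+1}$ is a triangle.

A \emph{fold} at $v$ deletes $v$ and identifies some non-adjacent neighbors of $v$
in $F$, by drawing them together along their edges to $v$. We allow three types.
\begin{itemize}
\item[(F1)] The vertex $v$ has degree 5, and we identify two neighbors $x$ and $y$.
\item[(F2)] The vertex $v$ and its neighbors $u_1,\ldots,u_6$ (in cyclic order)
are all inner 6-vertices, and we identify $u_1,u_3,u_5$.
\item[(F3)] The vertex $v$ is as in (F2), and we identify $u_1$ with $u_3$, and
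$u_4$ with $u_6$.
\end{itemize}
We keep all remaining legs, and we keep one edge from each other parallel class.
In (F3), the edges $u_3u_4$ and $u_6u_1$ come to bound a face; we keep one of
these two, and it does not matter which. The result is a configuration $F'$,
whose edges we view as edges of $\hat F$. The fold is \emph{live} if $F'$ is not
reducible.

A fold of type (F1) is \emph{regular} if there is a fan $x,z,y$ at $v$. Then $z$
is its \emph{middle}, and the neighbors of $v$ other than $x,y,z$ are \emph{far}.
All folds of types (F2) and (F3) are also called regular.

\begin{lem}\label{kempe-lem}
If $F$ is a core, then there is a nonempty set $\mathcal K$ of colorings of $F$
such that the following hold for each $\kappa\in\mathcal K$.
\begin{enumerate}
\item[(i)] Every fold that identifies only vertices of equal color is live.
\item[(ii)] Swapping a chain contained in $V(F)$ gives a member of $\mathcal K$.
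\item[(iii)] Let $\{a,b,c,d,e\}$ be the five colors. Let $v$ have color $e$, and
let $p,q,r,s\in V(F)$ be neighbors of $v$, in this cyclic order, with $p,r$
colored from $\{a,b\}$ and $q,s$ colored from $\{c,d\}$. Then some member of
$\mathcal K$ arises from $\kappa$ either by $ab$-swaps that change $p$ but not
$r$, or by $cd$-swaps that change $q$ but not $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a scene in which no frequent coloring contains a peeling of $F$, and let
$\mathcal K$ be the set of frequent colorings. Given $\kappa\in\mathcal K$, choose
for each $i$ a coloring equivalent to $\vph_i$ that displays $\kappa$ at
$m_i(\kappa)$ copies. We work with these colorings and copies. For (ii), make
the swap at each copy.

For (i), make the fold at each copy. This gives a scene for $F'$. Suppose that
one of its frequent colorings contains a peeling of $F'$. After the
identifications, each copy of $v$ has at most four neighbors. So, by
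Lemma~\ref{lift-lem}, swaps in the folded graph lift to $G_i$. By Pigeonhole,
some member of $\mathcal K$ contains the peeling of $F$ that consists of $\{v\}$
followed by the preimages of the parts of the peeling of $F'$. This is a
contradiction, so $F'$ is not reducible.

For (iii), call a copy \emph{crossed} if, in $G_i$, its vertices $p,r$ lie in one
$ab$-chain and its vertices $q,s$ lie in one $cd$-chain. The $j$th crossed copy
gives two cycles $\alpha_j$ and $\beta_j$ through its vertex $v$. Apart from that
vertex, $\alpha_j$ is colored from $\{a,b\}$ and $\beta_j$ from $\{c,d\}$. So
$\alpha_j$ and $\beta_j$ cross exactly once, while $\alpha_j$ and $\beta_l$ are
disjoint if $j\ne l$. By the mod 2 intersection form, the $\alpha_j$ are linearly
independent in the first $\mathbb Z_2$-homology group of the surface, which has
dimension $g_i$. Thus at most $g_i$ copies are crossed.

By symmetry, say that $p$ and $r$ lie in different $ab$-chains at half or more of
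the other copies. Swap each $ab$-chain of $G_i$ independently with probability
$1/2$. Some outcome changes $p$ but not $r$ at $(m_i(\kappa)-g_i)/8$ or more
copies. Since $F$ has finitely many colorings, (iii) follows by Pigeonhole.
\end{proof}

We often use the following special case of (iii), the \emph{rainbow rule}. If
$p,q,r,s$ have four distinct colors, then some member of $\mathcal K$ gives equal
colors to $p$ and $r$, or to $q$ and $s$.

\begin{lem}\label{live-lem}
Let $F$ be a core.
\begin{enumerate}
\item[(a)] At each inner 5-vertex, at least three regular folds are live.
\item[(b)] If a 5-vertex has a fan $u_1,\ldots,u_5$, then a regular fold with
middle $u_2$, $u_3$, or $u_4$ is live.
\item[(c)] If $v$ is as in (F2), then some fold at $v$ is live.
\item[(d)] Suppose that, for each $i\in\{1,2,3\}$, the vertex $q_i$ has degree 5
and has a fan $q_{i-1},z_{i-1},z_i,q_{i+1}$. Suppose that $d(z_1),d(z_2)\le6$,
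and that the fifth edge at $q_1$ does not end at $z_2$. Then for some
$i\in\{1,2,3\}$, a regular fold at $q_i$ with middle $z_{i-1}$ or $z_i$ is live.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\mathcal K$ from Lemma~\ref{kempe-lem}. In (a)--(c) we name the colors so
that the center has color 5, and we list the colors of its neighbors
$u_1,u_2,\ldots$ as a word. We write $ab|cd$ for an application of (iii).

(a) Up to symmetry, a member of $\mathcal K$ has word $12134$ or $12123$. The word
$12134$ gives the middle $u_2$. The rainbow rule for $u_2,u_3,u_4,u_5$ then gives
the middle $u_3$ or $u_4$, and for $u_4,u_5,u_1,u_2$ it gives $u_5$ or $u_1$. The
word $12123$ gives the middles $u_2$ and $u_3$. Applying $14|23$ at
$u_1,\ldots,u_4$ yields $42123$, which is the previous case, or $13123$, which
gives the middle $u_1$.

(b) Suppose not. Then in every member of $\mathcal K$, any three consecutive
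vertices of the fan have distinct colors. By the rainbow rule, no four consecutive
vertices do. So $u_1,u_4$ always have equal colors, as do $u_2,u_5$, and we may
take the word to be $12312$. Apply $13|24$ at $u_1,u_2,u_3,u_5$. Either $u_1$ and
$u_3$ get equal colors, or $u_2$ and $u_5$ get distinct colors, a contradiction.

(c) Call a word \emph{final} if it permits a fold of type (F2) or (F3). In any
other word each color appears at most twice, so at least two colors appear twice.
Up to symmetry, these words are
\[
W_1=121324,\qquad W_2=121234,\qquad W_3=123124,\qquad W_4=123123.
\]
In each application below, each pair of colors forms exactly two arcs of the
6-cycle, so the two outcomes are determined. From $W_1$, $12|34$ yields $121314$
or $121424$, both final. From $W_2$, $14|23$ yields $124234$ or $131234$, both of
type $W_1$. From $W_3$, $13|24$ yields $323124$ or $143124$, both of type $W_1$.
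From $W_4$, $12|34$ yields $123213$, which is final, or $123124=W_3$. So some
member of $\mathcal K$ has a final word.

(d) Suppose not. By the rainbow rule, every member of $\mathcal K$ gives one color
to $q_0,q_2,q_4$ and one color to $q_1,q_3$. Fix a member, and call these colors 1
and 2. Each $z_j$ has a color in $\{3,4,5\}$. By (ii), no chain has the form
$\{q_i\}$ or $\{q_i,z_j\}$ with $i\in\{1,2,3\}$. Hence each such $q_i$ sees all of
$3,4,5$, and this holds in every member of $\mathcal K$ with the same colors on the
$q_j$. Also, each of $z_1,z_2$ has two neighbors colored 1 and two colored 2.

The vertices $z_0$ and $z_2$ are distinct, since $d(z_1)>3$. So they are the only
neighbors of $z_1$ with colors in $\{3,4,5\}$. The same holds for the neighbors
$z_1,z_3$ of $z_2$. If $z_0$ and $z_2$ have equal colors, then we can recolor $z_1$
so that $q_1$ misses a color, a contradiction. So their colors differ, and
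similarly so do those of $z_1$ and $z_3$. Thus $z_0,\ldots,z_3$ are colored
$3,4,5,3$, say. Now $\{z_1,z_2\}$ is a chain. After we swap it, $q_1$ does not see
color 4, a contradiction.
\end{proof}

\section{Cores are Small}\label{core-sec}
For a connected configuration $F$, let $h(F)$ be its number of holes, and put
\[
\ex(F)=|E(\hat F)|-3|F|,\qquad \Phi_\theta(F)=\ex(F)+\theta h(F),\qquad
\Phi=\Phi_{0.9}.
\]
We only use $\theta\in\{0.8,0.9\}$. A core with one vertex has
$\Phi_\theta=d-3\ge2$. The goal of this section is the following bound.

\begin{thm}\label{core-thm}
There is a constant $C$ such that $|F|\le C\,\Phi(F)$ for every core $F$.
\end{thm}

If the outer face of $F$ has length $b$, then Euler's formula gives
$|E(F)|=3|F|-3-b-\sum_f(|f|-3)$, where $f$ ranges over the holes. Since
$\sum_vd(v)=|E(\hat F)|+|E(F)|$, we get
\begin{equation}\label{euler}
\ex(F)-3=\sum_{v\in V(F)}(d(v)-6)+b+\sum_{f}(|f|-3).
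\end{equation}

\subsection{The Effect of a Fold}\label{effect-sec}
In this subsection we fix $\theta$ and a core $F$, and we assume:
\begin{equation}\label{hyp}
\text{every core $Y$ with $2\le|Y|<|F|$ has $\Phi_\theta(Y)\ge3$.}
\end{equation}

\begin{lem}\label{clique-lem}
Let $J$ be a core with $|J|\le|F|$, and let $S$ be a clique of $J$ with
$1\le|S|\le3$. Then every component of $J-S$ is incident with a leg of $J$. In
particular, $J$ has a leg.
\end{lem}
\begin{proof}
A component $Y$ with no leg is a copy of a core, and $|Y|\ge3$ since degrees are
at least 5. The holes of $Y$ are faces of the simple plane graph on $V(Y)\cup S$,
so this graph has at most $3(|Y|+|S|)-6-h(Y)$ edges. Thus
$\ex(Y)+h(Y)\le3|S|-6-\binom{|S|}2\le0$, contradicting~\eqref{hyp}.
\end{proof}

Consider a live fold at $v$, with result $F'$. By Lemma~\ref{core-lem}, some
$J=F'[X']$ is a core. We compare $\Phi_\theta(F)$ with $\Phi_\theta(J)$. Let $X$ be
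the set of vertices of $F$ that are ends of edges of $\hat J$. In type (F3), we
choose between $u_3u_4$ and $u_6u_1$ so as to minimize $|X|$. Form $H$ from
$\hat F[X\cup\{\infty\}]$ as follows. If the fold identifies no two vertices of $X$,
add nothing. Otherwise add $v$, with its edges to those vertices of $X$ that are
identified with another vertex of $X$. The graph $H$ is connected, since $J$ has a
leg.

If $v$ has degree 4 in $H$, then we ignore the two triangles $vu_3u_4$ and
$vu_6u_1$ in all that follows. The other faces of $H$ at $v$ are \emph{sides}.

We claim that no side occurs twice at $v$. Otherwise, some closed curve meets $H$
only at $v$, passing through two corners of that side. Consider the part of $H$
that the curve cuts off from $\infty$. The new vertices of $J$ form a clique. So,
by Lemma~\ref{clique-lem}, this part contains only neighbors of $v$ in $H$. These
neighbors meet no edge of $\hat J$, except possibly one of $u_3u_4$ and $u_6u_1$.
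This contradicts the choice of $X$, and proves the claim. So the number $s$ of
sides is 0 if $v\notin H$, is 3 if $v$ has degree 3 in $H$, and is 2 otherwise.

Form $J^+$ by making the identifications in $H$ and deleting $v$, keeping all
parallel edges, except that the two ignored triangles collapse to one edge. Each
face $R$ of $H$ becomes a face $R^+$ of $J^+$. Its length drops by 2 if $R$ is a
side, and is unchanged otherwise. Counting vertices and edges gives
$\ex(H)=\ex(J^+)-2s$.

Call a side \emph{short} if it has length 4 and avoids $\infty$. We get $\hat J$
from $J^+$ by deleting one edge of the 2-face $R^+$ for each short side $R$, and
then deleting some number $m\ge0$ of further parallel edges. The first deletions
do not change the number of holes. Each further one creates at most one hole.

Call the components of $F-V(H)$ \emph{pieces}. Each piece $Y$ is a copy of a core,
since $\hat F-Y$ is connected, and its holes are holes of $F$. A \emph{chord} is an
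edge of $\hat F$ that is not in $H$ but has both ends in $H$. Every chord is
incident with $v$ and lies in a side. For a face $R$ of $H$, let
\[
t(R)=\#\{\text{chords in }R\}+\sum_{\text{pieces }Y\text{ in }R}\Phi_\theta(Y).
\]
By~\eqref{hyp}, either $t(R)\in\{0,1,2\}$ or $t(R)\ge3$. Let $h'(R)$ count the holes
of $F$ in $R$ that are not holes of a piece. With brackets denoting indicators, put
\[
\Delta(R)=t(R)+\theta h'(R)-\theta[R^+\text{ is a hole}]
-2[R\text{ is a side}]+[R\text{ is a short side}].
\]
Since $\Phi_\theta(F)=\ex(H)+\sum_R(t(R)+\theta h'(R))$, the counts above give
\begin{equation}\label{compare}
\Phi_\theta(F)-\Phi_\theta(J)\ge(1-\theta)m+\sum_R\Delta(R).
\end{equation}

\begin{lem}\label{side-lem}
Let $R$ be a face of $H$.
\begin{enumerate}
\item[(a)] If $R$ is not a side, then $\Delta(R)\ge\max\{0,t(R)-\theta\}$.
\item[(b)] If $R$ is a side, then $\Delta(R)\ge t(R)-2-\theta$. If also
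$h'(R)\ge1$ or $t(R)\le2$, then $\Delta(R)\ge t(R)-2$. So $\Delta(R)\ge0$ whenever
$t(R)\ge2$.
\item[(c)] If the fold is regular, then each side either has $t(R)\ge2$, or is
short with $t(R)=1$. So $\Delta(R)\ge0$ for all $R$, and
$\Phi_\theta(F)\ge\Phi_\theta(J)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $R$ contains a piece, then $t(R)\ge2$. Otherwise $R$ is a face of $\hat F$,
and $\Delta(R)=0$.

(b) Only the case $t(R)\le2$ needs proof. Here $R$ contains nothing but at most two
chords, or nothing but one 5-vertex and its edges. If $R^+$ is a hole, then $R$ has
length at least 6, so these do not cut $R$ into triangles. Thus $h'(R)\ge1$.

(c) A side that contains a piece, or contains two edges at $v$, has $t(R)\ge2$. Any
other side of a regular fold contains just one edge $vz$, where $x,z,y$ is a fan and
$x,y,z\in X$. That side is bounded by $vxzy$, so it is short and has $t(R)=1$.
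\end{proof}

\subsection{A Lower Bound on the Potential}
\begin{lem}\label{three-lem}
Every core $F$ with $|F|\ge2$ has $\Phi_{0.8}(F)\ge3$. Hence every core has
$h(F)\le10\,\Phi(F)$.
\end{lem}
\begin{proof}
The second statement follows from the first, since $\Phi=\Phi_{0.8}+h/10$. Let
$\theta=0.8$ and let $F$ be a smallest counterexample, so~\eqref{hyp} holds.

Suppose that a vertex $x$ has at least three legs. The components $Y$ of $F-x$ are
copies of cores, and $\Phi_\theta(F)\ge\sum_Y\Phi_\theta(Y)$. So $F-x$ is a single
vertex. But then $\ex(F)\ge5+5-1-6=3$, a contradiction. Thus each vertex has at
most two legs. For every live fold of type (F1), it follows that $|J|\ge2$, and so
$\Phi_\theta(J)\ge3$. By~\eqref{compare}, such a fold has $\sum_R\Delta(R)<0$. In
particular it has two sides and is not regular. By Lemma~\ref{live-lem}(b), each
5-vertex not on the outer face has at least two corners in holes. Call it
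\emph{poor} if it has exactly two, both in holes of length 4.

We claim that each hole at a poor vertex $v$ has a vertex of degree at least 6.
Suppose instead that $Q=vu_1wu_2$ is a hole with four 5-vertices. If $vw$ were an
edge, then one of the 3-cycles $vu_iw$ would separate the remaining neighbors of
$u_i$ from $\infty$, contrary to Lemma~\ref{clique-lem}. So $w$ is not adjacent to
$v$. In every coloring two neighbors of $v$ have equal colors, so some fold at $v$
is live by Lemma~\ref{kempe-lem}(i). Let $R$ be the side containing $Q$, and let
$R'$ be the other side.

If the fold identifies $u_1$ with $u_2$, then $w$ has degree at most 4 in $F'$. So
$w$ lies in a piece, and $t(R)\ge2$. Also $R'$ contains three edges at $v$, so
$t(R')\ge2$. Thus $\Delta(R),\Delta(R')\ge0$, a contradiction. So say that $u_1$ is
not identified. Then $u_1$ has degree at most 4 in $F'$, and $w$ has degree at most
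4 in $F'-u_1$. Hence $u_1$ and $w$ lie in a common piece, so $t(R)\ge3$. Since $Q$
is counted by $h'(R)$, we get $\Delta(R)\ge1$. If $t(R')\ge1$, then
$\Delta(R')\ge-1$. If $t(R')=0$, then $R'$ is a hole of $F$; as $v$ is poor, $R'$ is
short, and again $\Delta(R')\ge-1$. This contradiction proves the claim.

Give charge $d(v)-6$ to each vertex $v$, charge $b$ to the outer face, and charge
$|f|-2.2$ to each hole $f$. By~\eqref{euler}, the total is $\Phi_\theta(F)-3<0$.
The outer face sends 1 to the vertex at each of its corners. A hole of length at
least 5 sends $0.56$ at each corner. A hole of length 4 sends $0.45$ to each of its
5-vertices if it has four of them, and otherwise sends $0.6$ to each. No face ends
negative. A 5-vertex not on the outer face receives $1.2$ if it is poor, and
otherwise at least $\min\{3(0.45),\,0.45+0.56\}>1$. So no vertex ends negative, a
contradiction.
\end{proof}

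\subsection{The Linear Bound}
From now on $\theta=0.9$, and~\eqref{hyp} always holds by Lemma~\ref{three-lem}. Let
$n_5(F)$ be the number of 5-vertices of $F$. Let $\omega(F)$ denote either $n_5(F)$
or $|F|$, let $0<\eps\le0.001$, and put
\[
\sigma(F)=\Phi(F)-2.95-\eps\,\omega(F).
\]
A fold is \emph{safe} if each new vertex has at most four legs. A regular fold of
type (F1) at $v$, with fan $x,z,y$, is \emph{tight} if both of the following hold.
\begin{itemize}
\item The only common neighbors of $x$ and $y$ in $F$ are $v$ and $z$.
\item Either $J=F'$, or else $d(z)=5$ and $J=F'-z$.
\end{itemize}
Since $J$ has minimum degree at least 5, in a tight fold the middle does not have
degree 6, and no far neighbor has degree 5.

\begin{lem}\label{tight-lem}
Let $F$ be a core such that $\sigma(Y)\ge0$ for every core $Y$ with $2\le|Y|<|F|$.
If $\sigma(F)<0.04$, then every safe live regular fold of $F$ is tight and has
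$|J|\ge2$.
\end{lem}
\begin{proof}
A 5-vertex in $X$ that is not identified is a 5-vertex of $J$. So for either choice
of $\omega$ we have $\omega(F)\le\omega(J)+\sum_Y\omega(Y)+5$, summing over the
pieces. Define $t'(R)$ and $\Delta'(R)$ by subtracting $\eps\,\omega(Y)$ from $t(R)$
and $\Delta(R)$ for each piece $Y$ in $R$. By~\eqref{compare},
\[
\sigma(F)\ge\sigma(J)+0.1m+\sum_R\Delta'(R)-5\eps .
\]
A piece with at least two vertices contributes at least $2.95$ to $t'$. A piece $Y$
with one vertex contributes at least $\Phi(Y)-\eps$. So $t'(R)\ge2.95$ whenever
$t(R)\ge3$. Lemma~\ref{side-lem} now gives the following bounds. A side has
$\Delta'\ge0.05$ if $t\ge3$, and has $\Delta'\ge-\eps$ otherwise. Any other face has
$\Delta'\ge1.1-\eps$ if it contains a piece, and has $\Delta'=0$ otherwise.

Suppose there are no sides. Then $v$ lies in a piece. Since
$\sigma(J)\ge-0.95-\eps$ even if $|J|=1$, we get $\sigma(F)\ge0.15-7\eps$, a
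contradiction. So there are sides, and $J$ contains a new vertex. Since the fold is
safe, $|J|\ge2$, and so $\sigma(J)\ge0$. As $0.05-8\eps>0.04$, we conclude that
$m=0$, that all pieces lie in sides, and that each side has $t\le2$.

In types (F2) and (F3), some side contains the middle vertex of a fan whose two ends
are identified. This vertex has degree 6 in $F$ and at most 4 in $F'$. So it lies in
a piece, and that side has $t\ge3$. Thus the fold has type (F1). The side with two
edges at $v$ has $t\le2$, so both edges are chords and the side contains no piece.
The other side is short, or contains only the 5-vertex $z$. Together with $m=0$,
this says that the fold is tight.
\end{proof}

In the next two proofs, all constants implied by $O(\cdot)$ are absolute; they do not
depend on $\eps$. We also use that $\Phi(F)\ge3$ implies
$\Phi(F)-2.95\ge\Phi(F)/60$. So if $|F|\ge2$ and $\omega(F)=O(\Phi(F))$, then
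$\sigma(F)\ge0$, provided that $\eps$ was chosen small enough.

\begin{lem}\label{five-lem}
Every core $F$ has $n_5(F)=O(\Phi(F))$.
\end{lem}
\begin{proof}
Let $\omega=n_5$ and let $\eps$ be small. It suffices to show that $\sigma\ge0$ for
all cores with at least two vertices. Let $F$ be a smallest counterexample. Let $Z$
be the set of vertices with at least three legs, and let $e(Z)$ count the edges inside
$Z$. Each component $Y$ of $F-Z$ is a copy of a core, and its triangles and holes are
faces of $F$. Counting edges gives
\begin{equation}\label{Z-eq}
\Phi(F)\ge e(Z)+\sum_Y\Phi(Y).
\end{equation}
We will show that each configuration $Y$ has $O(\Phi(Y))$ legs and $O(\Phi(Y))$
vertices of degree 5. Every vertex of $Z$ has a neighbor in $F$, so it meets an edge
inside $Z$ or a leg of some $Y$. Hence~\eqref{Z-eq} will give $n_5(F)=O(\Phi(F))$,
a contradiction.

Fix $Y$. The case $|Y|=1$ is trivial, so let $|Y|\ge2$. Below, ``inner'' refers to
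$Y$ unless we say otherwise, while folds are made in $F$. A fold that identifies two
vertices of $Y$ is safe. So if it is live and regular, then it is tight, by
Lemma~\ref{tight-lem}. Moreover $n_5(J)<n_5(F)$, because $\Phi(F)\ge\Phi(J)$ and
$\sigma(F)<0\le\sigma(J)$. For a tight fold with fan $x,z,y$ we have
\begin{equation}\label{n5-eq}
n_5(J)-n_5(F)\ge-1-\#\{\text{5-vertices among }x,y,z\}+[d(z)=7]
+\#\{\text{far 6-vertices}\}.
\end{equation}

\begin{clm}\label{nbr-clm}
An inner 5-vertex $v$ has at most one neighbor of degree 5. If it has none, then it
has three neighbors of degree at least 8. If it has one, $u$, and its neighbors are
$u,x,p,q,y$ in cyclic order, then: $d(x),d(y)\ge7$; at least one of $p,q$ has degree
at least 7; if $d(x)=7$ then $d(q)\ge7$; and if $d(y)=7$ then $d(p)\ge7$.
\end{clm}
By Lemma~\ref{live-lem}(a), at least three neighbors of $v$ are middles of live folds.
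A neighbor of degree 5 is far for two middles, and so excludes them. Two such
neighbors would exclude at least three. If $v$ has no neighbor of degree 5, then
tightness excludes middles of degree 6, and~\eqref{n5-eq} excludes middles of degree
7. If $v$ has one, then $p$ and $q$ are excluded. So the folds with middles $u,x,y$
are all live. Tightness gives $d(x),d(y)\ge7$, and applying~\eqref{n5-eq} to these
three folds gives the remaining statements.

\begin{clm}\label{seven-clm}
If $uvx$ is a triangle of inner vertices with degrees $5,5,7$, then $x$ has at most
one other neighbor of degree 5.
\end{clm}
Suppose that $x$ has two others. As we just saw, the fold at $v$ with middle $x$ is
live and tight. So $F'$ is a core, and $\sigma(F')\le\sigma(F)+\eps<0.04$
by~\eqref{n5-eq}. In $F'$, the vertex $x$ is an inner 5-vertex with two neighbors of
degree 5. Each of its neighbors has at most two legs, since $u$ has none. By
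Lemma~\ref{live-lem}(a), some live regular fold of $F'$ at $x$ has a far neighbor of
degree 5. This fold is safe but not tight, contradicting Lemma~\ref{tight-lem} for
$F'$.

\begin{clm}\label{inner-clm}
There are $O(\Phi(Y))$ inner 5-vertices.
\end{clm}
Let $c(u)$ count the corners at $u$ of the plane graph $Y$ that lie in its outer face
or in holes. Give $u$ the charge $\mu(u)=d(u)-6+c(u)$. Only inner 5-vertices are
negative. By~\eqref{euler} and Lemma~\ref{three-lem}, the total charge is
$\ex(Y)-3+3h(Y)\le22\,\Phi(Y)$.

Let $v$ be an inner 5-vertex, with a neighbor $x$ of degree at least 7. Say that $v$
is \emph{paired} at $x$ if some triangle on $vx$ contains a second inner 5-vertex.
We let $x$ send $v$ the following amount.
\[
\begin{array}{c|cc}
 & \text{paired} & \text{unpaired}\\ \hline
d(x)=7 & 5/14 & 2/7\\
d(x)\ge8 & 3/8 & 1/2
\end{array}
\]
If $d(x)\ge8$, then we can view $x$ as putting $1/4$ into each of its triangles, to be
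shared equally by the inner 5-vertices there. So $x$ sends at most
$d(x)/4\le d(x)-6$. Now let $d(x)=7$. By Claim~\ref{nbr-clm}, no three consecutive
neighbors of $x$ are inner 5-vertices. So $x$ sends at most $4(5/14)<2$, which it can
afford if it is not inner. If $x$ is inner and has no paired neighbor, then it sends
at most $3(2/7)$. If it is inner and has a paired neighbor, then it sends at most
$2(5/14)+2/7=1$, by Claim~\ref{seven-clm}. So no sender ends negative.

Next we apply Claim~\ref{nbr-clm} to an inner 5-vertex $v$. If $v$ has no neighbor of
degree 5, then it receives at least $3/2$. Otherwise, according as neither, one, or
both of $x,y$ have degree 7, it receives at least
\[
\tfrac34+\tfrac27,\qquad
\min\{\tfrac5{14}+\tfrac38,\ \tfrac27+\tfrac12\}+\tfrac27,\qquad\text{or}\qquad
4\cdot\tfrac27 .
\]
Each of these is at least $57/56$. So every inner 5-vertex ends with charge at least
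$1/56$, which proves Claim~\ref{inner-clm}.

\medskip
It follows that $\sum_u|\mu(u)|=O(\Phi(Y))$. Call $u$ \emph{flat} if $\mu(u)=0$. The
sum of $d(u)+c(u)$ over the non-flat vertices is $O(\Phi(Y))$. A flat vertex is either
an inner 6-vertex, or a 5-vertex with $c(u)=1$, which we call a \emph{rim vertex}. The
$j(u)$ neighbors in $Y$ of a rim vertex $u$ form a fan. The two ends of this fan are
not inner, so they are rim vertices if they are flat. It remains to show that there
are $O(\Phi(Y))$ rim vertices.

A rim vertex with $j=5$ has a non-flat neighbor. Otherwise Lemma~\ref{live-lem}(b)
gives a safe live regular fold with a far 5-vertex, and this fold is not tight. So
$O(\Phi(Y))$ rim vertices have $j=5$.

Let $d_Y$ denote degree in the plane graph $Y$, without legs. Euler's formula gives
\[
\sum_{u\in V(Y)}\bigl(d_Y(u)-6+2c(u)\bigr)=6h(Y)-6\ge-6 .
\]
An inner 6-vertex contributes 0 to this sum, a rim vertex contributes $j-4$, and the
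non-flat vertices contribute $O(\Phi(Y))$ in all. So $O(\Phi(Y))$ rim vertices have
$j\le3$.

Finally, let $q_2$ be a rim vertex with $j=4$. Suppose that each vertex within distance
2 of $q_2$ in $Y$ is an inner 6-vertex or a rim vertex with $j=4$. Following the fans
in both directions gives rim vertices $q_0,\ldots,q_4$ as in Lemma~\ref{live-lem}(d);
the fifth edge at $q_1$ leaves $Y$, so it does not end at $z_2$. The resulting live
fold at $q_i$ is safe and has $q_{i-1}$ or $q_{i+1}$ as a far 5-vertex, a
contradiction. So $q_2$ is within distance 2 of a non-flat vertex or of a rim vertex
with $j\ne4$. These vertices have total degree $O(\Phi(Y))$, and all others have degree
at most 6. So there are $O(\Phi(Y))$ choices for $q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core-thm}]
Let $\omega(F)=|F|$ and let $\eps$ be small. Suppose that $F$ is a smallest core with
$|F|\ge2$ and $\sigma(F)<0$. Folds of types (F2) and (F3) are safe and are not tight.
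So, by Lemmas~\ref{live-lem}(c) and~\ref{tight-lem}, each inner 6-vertex has a neighbor
that is not an inner 6-vertex. By~\eqref{euler} and Lemma~\ref{five-lem},
\[
\sum_v|d(v)-6|+b+\sum_f(|f|-3)\le\ex(F)+2n_5(F)=O(\Phi(F)).
\]
Hence the vertices that are not inner 6-vertices have total degree $O(\Phi(F))$. Thus
$|F|=O(\Phi(F))$, so $\sigma(F)\ge0$, a contradiction. We can therefore take
$C=1/\eps$.
\end{proof}

\section{Finding Many Reducible Configurations}\label{many-sec}
We use two known results. The first is due to Aleksandrov and Djidjev~\cite{AD} for
orientable surfaces, and to Eppstein~\cite{eppstein} in general.

\begin{thm}[\cite{AD,eppstein}]\label{sep-thm}
For every $t\ge1$, every $n$-vertex graph on a surface of Euler genus $g$ has a set of
$O(\sqrt{gn}+n/\sqrt t)$ vertices whose deletion leaves components with at most $t$
vertices.
\end{thm}

\begin{thm}[\cite{BS}]\label{girth-thm}
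For $k\ge2$, every graph with $n$ vertices and $n+k$ edges has a cycle of length
$O(\frac{n+k}k\log k)$.
\end{thm}

Let $G$ be a simple graph with $n\ge3$ vertices, cellularly embedded in a surface of
Euler genus $g$. In this section, \emph{distance} is measured in the auxiliary graph
that joins two vertices of $G$ when they lie on a common face. A nonempty set
$S\subseteq V(G)$ is \emph{linked} if it is connected in this auxiliary graph.

Suppose that $S$ is linked and that all cycles of $G-S$ are contractible. Each
component $Y$ of $G-S$ then lies in a disk, and $S$ lies in a single face of $Y$. So
$Y$ is a copy of a configuration whose holes are faces of $G$. By Euler's formula, the
number of edges of $G$ plus the number of faces of length at least 4 is at most
$3n+3g$. Hence
\begin{equation}\label{sum-eq}
\sum_Y\Phi(Y)\le3|S|+3g .
\end{equation}

Take $C$ in Theorem~\ref{core-thm} to be a positive integer, and let $K=100C$ and
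$B=K+3CK$. A cycle is \emph{small} if its length is at most $K$. A closed disk is
\emph{heavy} if it is bounded by a small cycle and contains more than $B$ vertices.

\begin{lem}\label{tile-lem}
There is a constant $N$ with the following property. Suppose that $n\ge N(g+1)$, that
every cycle of length at most $N$ is contractible, and that every small cycle bounds a
disk that is not heavy. Then $G$ has at least $n/N$ separated copies of nonempty
reducible configurations, each with at most $N$ edges, counting legs.
\end{lem}
\begin{proof}
Let $r=2K^2B$. We first show that each ball of radius $r$ has at least $Kr/2$
vertices. This is clear unless, for some $i$ with $r/2<i\le r$, at most $K$ vertices
are at distance exactly $i$ from the center. Since $N$ is large, we may also assume
that some vertex is at distance more than $i$. So at least $i>K^2B$ vertices are at
distance less than $i$. Let $U$ be the set of faces incident with these vertices.

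An edge with just one side in $U$ has both ends at distance exactly $i$. So the mod 2
boundary of $U$ is a sum of at most $K^2$ small cycles. Choose for each a disk that is
not heavy. The mod 2 sum of these disks has the same boundary as $U$, so it is $U$ or
the complement of $U$. The disks contain at most $K^2B$ vertices in all, so the sum is
the complement. Thus at most $K^2B$ vertices are at distance more than $i$, and the
ball has at least $n-K^2B\ge Kr/2$ vertices.

Choose a maximal set of \emph{centers} at pairwise distance more than $2r$. There are
at most $2n/(Kr)$ centers, and each vertex is within distance $2r$ of one. So we can
join the centers in a tree by auxiliary paths of length at most $4r+1$. This gives a
linked set of at most $10n/K$ vertices.

By Theorem~\ref{sep-thm} and Euler's formula, we can choose a constant $t$, and then
$N$ large in terms of $t$, so that the following holds. Some set of at most
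$n/(K(2r+1))$ vertices contains all vertices of degree more than $t$, and its deletion
leaves components with at most $t$ vertices. Add this set to our linked set, together
with a shortest auxiliary path from each of its vertices to a center. The result is a
linked set $S$ with $|S|\le11n/K$. Each component $Y$ of $G-S$ has at most $t$ vertices
and meets at most $t^2\le N$ edges. In particular, \eqref{sum-eq} applies.

Let $n'$ be the total number of vertices in components that are not cores. Every
component has $\Phi(Y)\ge-3|Y|$. So Theorem~\ref{core-thm} and~\eqref{sum-eq} give
\[
n-|S|-n'\le C(3|S|+3g+3n').
\]
Here $|S|+3C|S|\le0.44n$, and $3Cg\le0.06n$ when $N$ is large. Thus $n'\ge n/(8C)$. So
at least $n/(8Ct)\ge n/N$ components are not cores, and each contains a copy of a
nonempty reducible configuration.
\end{proof}

Let $\mathcal R$ be the set of nonempty reducible configurations with at most $3N(K+1)$
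edges, counting legs, and at most this many vertices. Up to homeomorphism, $\mathcal R$
is finite. It includes the configurations found in the proof of Lemma~\ref{tile-lem}.

\begin{lem}\label{heavy-lem}
The interior of every heavy disk contains a copy of a member of $\mathcal R$.
\end{lem}
\begin{proof}
We may assume that the disk contains no other heavy disk. Let $Q$ be its boundary cycle,
and view the subgraph $G'$ in the disk as a graph on the sphere. Every small cycle of
$G'$ bounds a disk that is not heavy; for $Q$, this disk is the new face. If $G'$ has at
least $N(K+1)$ vertices, then Lemma~\ref{tile-lem} gives $K+1$ disjoint copies, and one
of them avoids $Q$. Otherwise, apply~\eqref{sum-eq} with $S=V(Q)$. If all components of
$G'-S$ were cores, then $G'$ would have at most $K+3CK=B$ vertices. So some component
contains a copy of a nonempty reducible configuration, and this is small enough to be in
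$\mathcal R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main-lem}]
While the graph has a heavy disk, choose one that contains as many faces of the original
graph $G$ as possible, and delete all vertices and edges in its interior. A disk chosen
later cannot contain one chosen earlier, so the chosen disks have disjoint interiors. If
at least $M(g+1)$ disks are chosen, then we are done by Lemma~\ref{heavy-lem}.

Otherwise, let $G'$ be the final graph, with $n$ vertices. It is cellularly embedded in
the same surface, and it has no heavy disk. Delete from $G'$ the edges of a spanning tree
of its dual. What remains has $n+g-1$ edges and a single face. So it has a cycle, and
all its cycles are non-contractible. One of them has length
$O((1+n/(g+1))\log(g+2))$; this follows from Theorem~\ref{girth-thm} when $g\ge3$, and is
trivial when $g\le2$. So if $A$ is large enough, then $n\ge N(K+1)M(g+1)$, and all cycles
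of length at most $\max\{N,K\}$ are contractible.

By Lemma~\ref{tile-lem}, $G'$ has $(K+1)M(g+1)$ separated copies of members of
$\mathcal R$. At most $KM(g+1)$ of them meet the boundary of a chosen disk. The others
are separated copies in $G$.
\end{proof}

\section{Sharpness and Open Questions}\label{ext-sec}
Suppose that a coloring uses all five colors, and that every two color classes induce a
connected subgraph. Then each swap just exchanges two classes. So every equivalent
coloring gives the same partition of the vertices. Both of our examples are of this kind.
The first is a sparse version of Mohar's example~\cite{mohar}, the categorical product of
$K_3$ and $K_5$.

\begin{proof}[Proof of Theorem~\ref{sharp-thm}]
(a) Given $\ell\ge2$, let $m=4\cdot16^\ell$. Take disjoint sets $V_{i,j}$ of size $m$, for
$1\le i\le3$ and $1\le j\le5$. For each pair $j<j'$ in turn, we build a spanning tree on
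the union of the six sets
\[
V_{1,j},\ V_{2,j'},\ V_{3,j},\ V_{1,j'},\ V_{2,j},\ V_{3,j'},
\]
which we order cyclically. First grow a path that visits the sets in this order, until it
uses half of each. Then join each remaining vertex to a vertex of the path in the next set,
using each vertex of the path at most twice.

All degrees stay at most 16, and at each step there are at least $m/4=16^\ell$ choices for
the second end of the new edge. So we can always join two vertices whose graph distance is
currently at least $\ell$. The final graph has girth more than $\ell$. Coloring by $j$
makes every two classes induce a tree, while coloring by $i$ gives a different partition.
The graph has fewer than $60m$ edges, so it embeds in every surface of Euler genus at least
$120m$. Every embedding has edge-width more than $\ell$, so we choose $\ell$ maximal with
$120m\le g$.

(b) Take a triangular embedding of $K_7$ in the torus. Let $a,b,c,d,e,f$ be the neighbors of
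a vertex $v$, in cyclic order. Delete $vb$ and $vc$, and put into the resulting face a new
vertex $w$ adjacent to $v,a,b,c,d$. Then delete $be$ and $cf$. The non-edges of the resulting
graph form the 6-cycle $webvcf$. So its 5-colorings give exactly two partitions, one for each
perfect matching of this cycle. In each of them, every two classes induce a connected subgraph.
\end{proof}

Our argument loses a constant fraction of the copies each time it uses Lemma~\ref{kempe-lem},
so it gives no useful value of $A$. It also gives no polynomial bound on the number of swaps.

\begin{ques}
Are all 5-colorings 5-equivalent in every toroidal graph of edge-width at least 7?
\end{ques}

\begin{ques}
Under the hypothesis of the Main Theorem, are every two 5-colorings joined by a number of Kempe
swaps that is polynomial in $|V(G)|$?
\end{ques}

\end{document}
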